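\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\as}{\alpha_s}
\newcommand{\xb}{x_{Bj}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\begin{document}

\begin{center}
{\LARGE\bf Minijet gap survival factor at next-to-leading order in
semiexclusive dilepton production with one forward proton at the LHC\par}
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider photon-photon production of lepton pairs in which one proton is
tagged and the other dissociates. The probability that the dissociation
products leave a central rapidity gap has so far been obtained from
lowest-order minijet kinematics, with or without a parton shower. We derive
its complete $O(\as)$ correction in the high-energy limit, for a veto threshold
$E_0$ well below the transverse momentum $q_t$ of the pair. The quark and gluon
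kernels are found in elementary functions and are checked against independently
calculated moments. The result is matched to the resummation of the leading
logarithms of $q_t/E_0$ and is written as a weight in the usual photon flux.
On average the correction acts as a widening of the detector by $\delta y$.
In the quark channel, at first order,
$\delta y=(\pi\as C_F/12)\ln[q_t/(3.78E_0)]$, so the non-logarithmic term
removes a large part of the soft-gluon effect. The dependence of the survival
factor on the rapidity of the pair is also discussed.
\end{abstract}

\section{Introduction}

Lepton pairs from photon-photon fusion with one tagged proton have been observed
by CMS-TOTEM \cite{CMS} and ATLAS \cite{ATLAS}. In many of these events the
second proton dissociates, and the struck quark forms a (mini)jet which may hit
the main detector. In \cite{SLL,Linek} the probability that it does not was
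found to be about 0.8 without the proton tag and about 0.5 with it.

These numbers follow from the rapidity of a single parton. The same criterion
was built into the photon distribution by Harland-Lang, Khoze and Ryskin
\cite{HKR}. They noted that at next-to-leading order (NLO) the two emitted
partons should be vetoed individually, but kept the leading-order condition.
Hadronization was added in \cite{FLSS}. SuperChic \cite{SC4} maps precise
inclusive structure functions onto $q\to q\gamma$ kinematics and then applies a
shower, and a recent Herwig study \cite{Herwig} showers the lowest-order
$\gamma\gamma$ process. To our knowledge the veto itself has not been calculated
at NLO. This calculation is the subject of the present article.

Several known tools are used. The real-emission probabilities are the abelian
parts of those in the forward-jet vertex \cite{BCV}. The virtual corrections are
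taken from the inclusive result, as in the projection-to-Born method \cite{P2B}.
The non-global logarithms \cite{DS} are summed by the Banfi-Marchesini-Smye
(BMS) equation \cite{BMS}, written on the unit disc as in \cite{HU,SZ}. Related
vetoes have been studied for Mueller-Tang jets \cite{MT} and for vector-boson
fusion \cite{VBF}.

In the $k_T$-factorization approach \cite{SFPSS,LSS} the single-dissociative
cross section is
\begin{equation}
d\sigma=\int\frac{d^2{\bf q}_1}{\pi{\bf q}_1^2}\frac{d^2{\bf q}_2}{\pi{\bf q}_2^2}\,
{\cal F}^{\rm in}(x,{\bf q}_1)\,{\cal F}^{\rm el}(\xi,{\bf q}_2)\,
d\sigma^*(\gamma^*\gamma^*\to l^+l^-)\,.
\label{eq:kt}
\end{equation}
The dissociating proton moves along $+z$, and $p^\pm=E\pm p_z$. We write
$q_t=|{\bf q}_1|\approx p_{t,pair}$. For a remnant of mass $M_X$ the inelastic
flux is
\begin{equation}
{\cal F}^{\rm in}(x,q_t)=\frac{\alpha_{\rm em}}{\pi}\int\frac{d\xb}{\xb}\,
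\omega\,F_2(\xb,Q^2)\,,\qquad \omega=\frac{q_t^4}{(1-x)Q^4}\,,
\label{eq:flux}
\end{equation}
where $(1-x)Q^2=q_t^2+x(M_X^2-m_p^2)+x^2m_p^2$ and
$\xb=Q^2/(Q^2+M_X^2-m_p^2)$.

At lowest order the minijet has $e^{y_{jet}}=(\xb-x)\sqrt s/q_t$. If the detector
ends at pseudorapidity $y_0$, the minijet stays on the remnant side of it when
\begin{equation}
r\equiv e^{y_0-y_{jet}}=\frac{q_t}{(\xb-x)K_0}<1\,,\qquad K_0=\sqrt s\,e^{-y_0}\,.
\label{eq:r}
\end{equation}
The minijet prescription inserts $\Theta(1-r)$ into (\ref{eq:flux}). Minijets
with $y_{jet}<-y_0$ were also accepted in \cite{SLL,Linek}. We reject them, as in
\cite{HKR}, because their colour connection to the remnant spans the detector.

Beyond lowest order a veto needs a threshold to be infrared safe. We require
\begin{equation}
E_T\equiv\sum_{\eta_j<y_0}p_{t,j}<E_0\,,
\label{eq:veto}
\end{equation}
where the sum runs over the dissociation products. The flux of events which obey
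(\ref{eq:veto}) is denoted by ${\cal F}^{\rm gap}$, and the gap survival factor
is $S_R={\cal F}^{\rm gap}/{\cal F}^{\rm in}$. Soft proton-proton rescattering
gives a further factor \cite{HKR,SC4}, which is not recalculated here.

\section{Results}

We take massless quarks, assume the usual collinear factorization for
infrared-safe observables in deep-inelastic scattering, and work in the region
\begin{equation}
\Lambda_{\rm QCD}\ll E_0\ll q_t\,,\qquad xK_0\ll q_t\,.
\label{eq:region}
\end{equation}
Terms suppressed by powers of these ratios are dropped from the QCD correction.
By (\ref{eq:r}), the second condition gives $x\ll\xb$ for the surviving events,
which is the high-energy limit. The proton tag favours this limit, because
$x\approx(M_{ll}^2+q_t^2)/(\xi s)$. For $\sqrt s=13$ TeV and $y_0=2.5$ one has
$K_0=1067$ GeV, and $M_{ll}=80$ GeV with $\xi=0.05$ gives $xK_0\approx1$ GeV.

The main result is
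\begin{multline}
{\cal F}^{\rm gap}(x,q_t)=\frac{\alpha_{\rm em}}{\pi}\int\frac{d\xb}{\xb}\,
\omega\,\Theta(1-r)
\Big\{F_2(\xb,Q^2)\,G(r,t)\Big[1-\frac{\as C_F}{2\pi}\,d_q(r)\Big]\\
-\frac{\as T_R}{2\pi}\,\hat e^2\,\xb\,g(\xb,q_t^2)\,d_g(r)\Big\}\,.
\label{eq:main}
\end{multline}
Here $\as=\as(q_t)$, $C_F=4/3$, $T_R=1/2$, $g$ is the gluon distribution and
$\hat e^2=\sum_{q,\bar q}e_q^2$. The factor $G$ sums the terms $(\as L)^n$, with
$L=\ln(q_t/E_0)$. It solves Eq.~(\ref{eq:bms}) below, and
\begin{equation}
G=(1-r^2)^t\Big\{1-\frac{C_A}{2C_F}t^2\big[\zeta_2-{\rm Li}_2(1-r^2)\big]+O(t^3)\Big\},
\qquad t=\frac{C_F}{\pi}\int_{E_0}^{q_t}\frac{dk}{k}\as(k)\,,
\label{eq:G}
\end{equation}
with $C_A=3$ and $\zeta_n=\zeta(n)$. The rest of the $O(\as)$ correction is
\begin{equation}
d_i(r)=\int_0^r dr'\Big[\frac{k_i(r')}{r'}-C_i(r')\Big]\,,\qquad i=q,g\,.
\label{eq:d}
\end{equation}
With the abbreviations
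\begin{equation}
\sigma=\sqrt{1-r^2}\,,\qquad\lambda=\ln\frac{4(1-r)}{1+r}\,,\qquad
\beta=\ln\frac{r(1+\sigma)}{\sigma^2}\,,
\end{equation}
the new kernels are
\begin{align}
k_q={}&\frac{2r(1+r^2)}{\sigma^2}\,\lambda+2r^4\ln(1-r)
+2r^2\Big(2+3r^2-\frac4{\sigma^2}\Big)\ln(1+r)\nonumber\\
&-2r^2(1+2r^2)\ln[r(1+\sigma)]+\frac{r^2(4r^2-1)}{\sigma}
-\frac{2r^2(2+r^2)}{\sigma^2}+r(1-r)(1+4r)\,,\label{eq:kq}\\
k_g={}&2r(1+2r^2)\lambda+4r^2\beta-6r^2\sigma+10r^2(1-r)\,.\label{eq:kg}
\end{align}
The $C_i$ are the known $\overline{\rm MS}$ coefficient functions of $F_2$
\cite{BBDM}, without the factors $\as C_F/2\pi$ and $\as T_R/2\pi$. For $r<1$,
\begin{align}
C_q&=P_q\ln\frac{1-r}{r}-\frac{3}{2(1-r)}+3+2r\,,&P_q&=\frac{1+r^2}{1-r}\,,\nonumber\\
C_g&=P_g\ln\frac{1-r}{r}-1+8r(1-r)\,,&P_g&=r^2+(1-r)^2\,.
\label{eq:C}
\end{align}
Including the virtual terms at $r=1$, their integrals over $[0,1]$ are $0$ and
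$1/3$. Setting $G=1$ and $d_i=0$ in (\ref{eq:main}) gives back the minijet
prescription.

\medskip
The derivation starts from an incoming parton with momentum fraction
$\bar x\gg x$, which receives the transverse momentum ${\bf q}$, $|{\bf q}|=q_t$.
Put $K=\bar xK_0$ and $r=q_t/K$, and treat transverse vectors as complex numbers
with ${\bf q}$ real and positive. An outgoing parton with fraction $\tau$ of the
incoming plus momentum and transverse momentum ${\bf k}$ is described by
\begin{equation}
w=\frac{{\bf k}}{\tau K}\,,\qquad|w|=e^{y_0-y}\,,\qquad\sum_j\tau_jw_j=r\,.
\label{eq:w}
\end{equation}
The veto acts on $|w|>1$. A surviving event has $q_t<K+E_0$ by the triangle
inequality, so at leading power only $r<1$ contributes.

In the high-energy limit the photon couples to the current $J^+$ and only shifts
the transverse momentum of a charged parton. The real-emission amplitude is then
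a difference of two splitting wave functions. For an incoming quark, which emits
a gluon with fraction $z$ and momentum ${\bf k}$, it is proportional to
${\bf k}/{\bf k}^2-({\bf k}-z{\bf q})/({\bf k}-z{\bf q})^2$. For an incoming
gluon, which gives a quark with $(z,{\bf k})$, it is proportional to
${\bf k}/{\bf k}^2-({\bf k}-{\bf q})/({\bf k}-{\bf q})^2$. Relative to the Born
term for a quark of the same flavour the probabilities are
\begin{align}
dW_q&=\frac{\as C_F}{2\pi}\,\frac{1+(1-z)^2}{z}\,dz\,\frac{d^2{\bf k}}{\pi}\,
\frac{z^2q_t^2}{{\bf k}^2({\bf k}-z{\bf q})^2}\,,\nonumber\\
dW_g&=\frac{\as T_R}{2\pi}\,P_g(z)\,dz\,\frac{d^2{\bf k}}{\pi}\,
\frac{q_t^2}{{\bf k}^2({\bf k}-{\bf q})^2}\,.
\label{eq:real}
\end{align}

For $r\to0$ the veto has no effect, and the sum of real and virtual terms is
given by the integrals of the $C_i$. As $r$ grows at fixed $q_t$, with $r<1$,
only real emissions are lost. At the factorization scale $\mu=q_t$ one can
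therefore write
\begin{multline}
{\cal F}^{\rm gap}=\frac{\alpha_{\rm em}}{\pi}\int_{q_t/K_0}^1d\bar x\,
\Big\{\sum_{q,\bar q}e_q^2f_q(\bar x)
\Big[1-\frac{\as C_F}{2\pi}\int_0^r\frac{dr'}{r'}\kappa_q(r')\Big]\\
+\hat e^2g(\bar x)\,\frac{\as T_R}{2\pi}
\Big[\frac13-\int_0^r\frac{dr'}{r'}\kappa_g(r')\Big]\Big\}\,,
\label{eq:nlo}
\end{multline}
where $\kappa_i$ is the rate of loss per unit of $\ln r$.

An event is lost when one parton crosses the circle $|w|=1$ while the other is
still inside it. Let the first have fraction $\tau$ and $w=e^{i\theta}$, and
define
\begin{equation}
A=|e^{i\theta}-r|^2\,,\qquad D=|\tau e^{i\theta}-r|^2\,.
\end{equation}
The second parton has transverse momentum $K\sqrt D$. It is inside the circle if
$\sqrt D<1-\tau$, that is, if
\begin{equation}
\tau<\tau_0(\theta)=\frac{\sigma^2}{2(1-r\cos\theta)}=\frac{\sigma^2}{A+\sigma^2}\,.
\end{equation}
The crossing parton must also have $\tau K>E_0$, which matters at leading power
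only for a gluon. A second parton outside the circle but below threshold requires
$1-r=O(E_0/q_t)$. This strip gives a power correction to (\ref{eq:nlo}).

We change variables in (\ref{eq:real}) to the $w$ of the crossing parton and use
$d^2w\,\delta(\ln|w|)=d\theta$. This gives
\begin{align}
\kappa_q&=\frac{r^2}{\pi}\int_0^{2\pi}\!d\theta\int_0^{\tau_0}\!d\tau
\Big[\frac{1+(1-\tau)^2}{\tau A}\,\Theta\Big(\tau-\frac{rE_0}{q_t}\Big)
+\frac{(1+\tau^2)(1-\tau)}{AD}\Big]\,,\label{eq:kapq}\\
\kappa_g&=\frac{r^2}{\pi}\int_0^{2\pi}\!d\theta\int_0^{\tau_0}\!d\tau\,
\frac{P_g(\tau)}{D}\,.\label{eq:kapg}
\end{align}
The two terms of (\ref{eq:kapq}) describe a crossing gluon and a crossing quark.
In (\ref{eq:kapg}) the quark and the antiquark contribute equally, which is
accounted for by $\hat e^2$.

The point $D=0$ is the initial-state collinear singularity. We remove from the
integrals the disc $K\sqrt D<\delta$, with $\delta\to0$, and put
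$\ell=\ln(q_t^2/\delta^2)$. In $4-2\epsilon$ dimensions the disc contributes
$r(-1/\epsilon-\ell)(P_i-\epsilon\tilde P_i)$, where $\tilde P_q=1-r$ and
$\tilde P_g=2r(1-r)$. After $\overline{\rm MS}$ subtraction there remains
\begin{equation}
\kappa_i^{\rm disc}=r\,\big[\tilde P_i(r)-P_i(r)\,\ell\big]\,.
\label{eq:disc}
\end{equation}
For an inverse-square singularity in a plane, removing a small disc is equivalent
to removing a strip whose half-width is half the radius. The reason is that
$\ln|2\sin\phi|$ has zero mean. This is used twice below.

Three kinds of integrals are needed. The first are the Poisson averages
$\avg f=\int_0^{2\pi}\frac{d\theta}{2\pi}\frac{\sigma^2}{A}f$, for which
\begin{equation}
\avg{\ln|1-ce^{i\theta}|^2}=2\ln(1-cr)\,,\qquad-1\le c\le1\,.
\label{eq:poisson}
\end{equation}
One has $A+\sigma^2=(1+\sigma)|1-ce^{i\theta}|^2$ with $c=r/(1+\sigma)$, and
$\sigma^2\tau_0/A=\sigma^2/A-\tau_0$. Hence
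\begin{equation}
\avg{\ln\tau_0}=-\ln(1+\sigma)\,,\qquad
\avg{\ln\frac{1-\tau_0}{r}}=-\beta\,,\qquad\avg{\tau_0}=1-\frac\sigma2\,.
\label{eq:avgs}
\end{equation}

The second kind are $M_n=\frac1\pi\int d\theta\,d\tau\,\tau^n/D$. In the plane of
$\tau e^{i\theta}$ the region $\tau+\sqrt D<1$ is an ellipse with foci $0$ and
$r$. In elliptic coordinates
\begin{equation}
\tau=\frac r2(\cosh u+\cos\phi)\,,\qquad\sqrt D=\frac r2(\cosh u-\cos\phi)\,,
\qquad\frac{d\tau\,d\theta}{D}=\frac{du\,d\phi}{\sqrt D}\,.
\end{equation}
The ellipse is $\cosh u<1/r$. The removed disc is $u^2+\phi^2<4\delta/q_t$, which
is equivalent to the lower limit $u=\sqrt{\delta/q_t}$. Integration over $\phi$
and then over $u$ gives
\begin{align}
M_0&=\frac4r\int\frac{du}{\sinh u}=\frac{\ell+2\lambda}{r}\,,\qquad
M_1=\int du\,(4\coth u-2)=\ell-2\beta\,,\nonumber\\
M_2&=r\int du\Big(\frac{4\cosh^2u}{\sinh u}-3\cosh u\Big)
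=r(\ell+2\lambda)+4(1-r)-3\sigma\,.
\label{eq:M}
\end{align}

The last integral is $T=\frac1\pi\int d\theta\,d\tau\,(1-\tau)/(AD)$. For
$0<\theta<\pi$,
\begin{equation}
\frac{1-\tau}{D}=\frac{1}{r\sin\theta}\,{\rm Im}\,
\frac{1-re^{i\theta}}{\tau-re^{i\theta}}\,,\qquad
\int_0^{\tau_0}\frac{d\tau}{\tau-re^{i\theta}}=\ln\frac{1-\tau_0}{r}+i\chi\,,
\end{equation}
where $\chi=\pi-\theta+2\arg(1-re^{i\theta})$. The disc is now replaced by the
strip $|\theta|<\theta_c=\delta/(2q_t)$, so that
\begin{gather}
T=\frac2\pi\int_{\theta_c}^{\pi}d\theta\Big[\frac{f'\chi}{r}
-\frac1A\ln\frac{1-\tau_0}{r}\Big]\,,\qquad
f'=\frac{1-r\cos\theta}{A\sin\theta}\,,\nonumber\\
f=\frac{\ln\sin(\theta/2)}{1-r}-\frac{\ln\cos(\theta/2)}{1+r}
-\frac{r}{\sigma^2}\ln A\,.
\end{gather}
The phase obeys $\chi(0)=\pi$, $\chi(\pi)=0$ and $\chi'=-\sigma^2/A$. Integration
by parts thus leads to another Poisson average, which follows from
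(\ref{eq:poisson}) with $c=1,-1,r$:
\begin{equation}
T=\frac2r\big[\avg f-f(\theta_c)\big]+\frac{2\beta}{\sigma^2}
=\frac{\ell+2\lambda}{r(1-r)}+\frac{2\beta-4\ln2}{\sigma^2}\,.
\label{eq:T}
\end{equation}

The second term of (\ref{eq:kapq}) is reduced to these integrals by the identity
$\tau A-D=(1-\tau)(\tau-r^2)$, which implies
\begin{equation}
\frac{(1+\tau^2)(1-\tau)}{AD}=(1+r^4)\frac{1-\tau}{AD}
+\frac{\tau(\tau+r^2)}{D}-\frac{\tau+r^2}{A}\,.
\end{equation}
Collecting all terms,
\begin{align}
\kappa_q={}&\frac{2r^2}{\sigma^2}\big[2L-2\ln r+2\avg{\ln\tau_0}-(2+r^2)\avg{\tau_0}\big]
\nonumber\\
&+r^2\big[(1+r^4)T+M_2+r^2M_1\big]+\kappa_q^{\rm disc}\,,\nonumber\\
\kappa_g={}&r^2\,(M_0-2M_1+2M_2)+\kappa_g^{\rm disc}\,.
\end{align}
The cutoff logarithm $\ell$ cancels in both channels, and
\begin{equation}
\kappa_q=\frac{4r^2}{1-r^2}\,L+k_q(r)\,,\qquad\kappa_g=k_g(r)\,,
\end{equation}
with the kernels (\ref{eq:kq}) and (\ref{eq:kg}).

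The minijet prescription with the NLO structure function imposes
$\xb/\bar x>r$. It therefore has the form (\ref{eq:nlo}) with $\kappa_i$ replaced
by $rC_i$. The difference between the two expressions consists of the functions
$d_i$ and of the term $(\as C_FL/\pi)\ln(1-r^2)$, which is the first-order term
of $G$. This establishes (\ref{eq:main}) at $O(\as)$. In the correction terms
$\xb$ stands for $\bar x$, so the formula applies to the flux integrated over
$M_X$, which is what enters (\ref{eq:kt}).

\medskip
The higher powers of $\as L$ come from soft gluons radiated by the colour dipole
of the incoming quark ($w=0$) and the outgoing quark ($w=r$). For a dipole and a
fixed veto region they are summed, at leading colour, by the BMS equation
\cite{BMS}. The variable (\ref{eq:w}) is a stereographic coordinate on the sphere
of directions, so this equation takes its unit-disc form \cite{HU,SZ},
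\begin{gather}
\partial_tG_{ab}=\int_{|w|<1}\frac{d^2w}{\pi}\,\frac{|a-b|^2}{|w-a|^2|w-b|^2}\,
\big(G_{aw}G_{wb}-G_{ab}\big)-R_{ab}G_{ab}\,,\label{eq:bms}\\
R_{ab}=\ln\frac{|1-a\bar b|^2}{(1-|a|^2)(1-|b|^2)}\,,\qquad G_{ab}|_{t=0}=1\,.
\nonumber
\end{gather}
Here $R_{ab}$ is the integral of the same dipole kernel over $|w|>1$, and
$G(r,t)=G_{0r}$. One iteration gives $G=(1-r^2)^t[1-t^2B/2+O(t^3)]$, with
\begin{equation}
B=\int_{|w|<1}\frac{d^2w}{\pi}\frac{r^2}{|w|^2|w-r|^2}
\ln\frac{|1-rw|^2}{(1-|w|^2)^2}
=2\int_{r^2}^1\frac{r^2\,dp}{p(p-r^2)}\ln\frac{1-r^2}{1-p}\,.
\end{equation}
In the second step $p=|w|^2$, and the azimuthal integral, which vanishes for
$|w|<r$, was done with (\ref{eq:poisson}). Thus
$B=2[\zeta_2-{\rm Li}_2(1-r^2)]$, a two-loop function of the type calculated in
\cite{SZ}. Its exact colour factor is $C_FC_A$ \cite{DS}, which gives
(\ref{eq:G}). The product in (\ref{eq:main}) preserves both the $O(\as)$ result
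and the leading logarithms. Terms of order $\as^2L$ are not controlled.

\medskip
The calculation can be checked in three ways. First, the distributions of
(\ref{eq:real}) in $\xb/\bar x$, taken at the value $r$, are
$\int_0^1d\tau\,(1+\tau^2)/[(1-r)|\tau-r|]$ and, per quark or antiquark,
$\int_0^1d\tau\,P_g(\tau)/|\tau-r|$, with $|\tau-r|>r\delta/q_t$. Adding
$\kappa_i^{\rm disc}/r$ reproduces both coefficient functions (\ref{eq:C}).
Second, the gluon term in (\ref{eq:nlo}) has to vanish at $r=1$, and
(\ref{eq:kg}) indeed gives $\int_0^1k_g\,dr/r=1/3$.

Third, the moments $m_i=\int_0^1(dr/r)\,\kappa_i\ln(1/r^2)$ can be found without
the kernels. They are the integrals of $\ln\max(|w_1|^2,|w_2|^2)$, taken at
$r=1$, with the weights (\ref{eq:real}). Let parton 1 have the fraction $z$ and
put $v=w_2/w_1$. The logarithm becomes $\ln^+|v|^2-\ln|z+(1-z)v|^2$, where
$\ln^+=\max(\ln,0)$. The transverse measure becomes $d^2v/(\pi|v-1|^2)$ for an
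incoming quark and $d^2v/(\pi|v|^2)$ for an incoming gluon. With the same cutoff
$\delta$, azimuthal averaging gives the transverse integrals
\begin{equation}
J_q=\zeta_2-2\ln(1-z)\Big[\ell+\ln\frac{z^2}{1-z}\Big]\,,\qquad
J_g=-2\ell\ln[z(1-z)]+2\ln^2\frac{1-z}{z}\,.
\end{equation}
These are integrated with $[1+(1-z)^2]/z$ and $P_g/2$, and the moments of
(\ref{eq:disc}) are added. The singular term $2\zeta_2/z$ is cut off by
$z>E_0/(q_t|w_1|)$ and yields $2\zeta_2L+2\zeta_3$. The outcome is
\begin{equation}
m_q-2\zeta_2L=2\zeta_3-\tfrac{15}{2}\zeta_2+9=-0.93289\,,\qquad
m_g=\tfrac43\zeta_2+\tfrac{11}{9}=3.41547\,.
\label{eq:m}
\end{equation}
The moments of the seven terms of (\ref{eq:kq}) are $1.97791$, $-0.29951$,
$-1.78760$, $0.36605$, $0.13395$, $-3.93480$ and $2.61111$, with the sum
$-0.93289$. In the same way (\ref{eq:kg}) gives $3.41547$.

\medskip
These moments also measure the size of the effect. Let $W(r)$ be the curly
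bracket of (\ref{eq:main}) divided by $F_2$. Since $\ln r=y_0-y_{jet}$, the sharp
edge of the minijet prescription is displaced on average by
$\delta y=\int_0^1(dr/r)[1-W(r)]$. The moments $\int_0^1dr\,C_i\ln(1/r^2)$ are
$4\zeta_3-6\zeta_2+\frac{17}2$ for quarks and $\frac43\zeta_2+\frac89$ for gluons.
Also $\int_0^1(dp/p)[\zeta_2-{\rm Li}_2(1-p)]=2\zeta_3$. Together with
(\ref{eq:m}) this gives
\begin{equation}
\delta y=\frac{\zeta_2}{2}\,t+\frac{\zeta_3}{2}\Big(\frac{C_A}{C_F}-1\Big)t^2
-\frac{\as C_F}{2\pi}\Big(\zeta_3+\frac34\zeta_2-\frac14\Big)
+\frac{\as T_R}{12\pi}\,\frac{\hat e^2\xb\,g}{F_2}+O(t^3,\as t)\,.
\label{eq:shift}
\end{equation}
At first order the quark terms combine into
$(\pi\as C_F/12)\ln[q_t/(3.78E_0)]$.

Table~\ref{tab} shows the quark terms of (\ref{eq:shift}). The NLO constant
removes between about 15\% and 60\% of the logarithmic shift, so it cannot be
neglected at these scales. For a slowly varying $F_2$, the surviving flux is
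lowered by the fraction $\delta y\,F_2(x_0)/\int_{x_0}^1F_2\,d\xb/\xb$, where
$x_0=q_t/K_0$. As a rough illustration, $F_2\propto\xb^{-0.3}$ and $q_t=20$ GeV
give 5\% for $E_0=2$ GeV and 11\% for $E_0=1$ GeV.

\begin{table}
\centering
\caption{Mean shift of the detector edge from the quark terms of
Eq.~(\ref{eq:shift}), with $\as(k)=6\pi/[25\ln(k/0.15\,{\rm GeV})]$. The first
block is at the limit of the perturbative region. Power corrections and higher
orders are not included.}
\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
$E_0$ (GeV) & $q_t$ (GeV) & $t$ & $\delta y$, logarithms only & $\delta y$, with NLO constant\\
\hline
1 & 10 & 0.254 & 0.26 & 0.17\\
1 & 20 & 0.303 & 0.32 & 0.25\\
1 & 50 & 0.358 & 0.39 & 0.33\\
\hline
2 & 10 & 0.155 & 0.15 & 0.06\\
2 & 20 & 0.204 & 0.20 & 0.13\\
2 & 50 & 0.258 & 0.26 & 0.20\\
\hline
\end{tabular}
\end{table}

The dependence on the lepton variables is simple. In the region
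(\ref{eq:region}) neither (\ref{eq:nlo}) nor $G$ contains $x$. At fixed $q_t$ the
survival factor therefore depends on $M_{ll}$ and $Y_{ll}$ only through the
inclusive flux in its denominator, also after the QCD corrections. If
$F_2\propto\xb^{-\Delta}$ with $\Delta>0$, then at small $x$
\begin{equation}
S_R\propto x^{\Delta}\propto(M_{ll}^2+q_t^2)^{\Delta/2}\,e^{\Delta Y_{ll}}\,.
\end{equation}
The tag selects large $\xi$ and hence small $x$. This increases the inclusive
flux and leaves the surviving flux unchanged, in line with the drop from 0.8 to
0.5 found in \cite{SLL,Linek}.

Eq.~(\ref{eq:main}) does not apply to small $q_t$ or to sub-GeV track thresholds.
There a kinematic bound remains. Any particle with $\eta<y_0$ has
$p^-\ge p_te^{-y_0}$, and the minus momenta of the dissociation products add up
to $(M_X^2+q_t^2)/[(1-x)\sqrt s]$. Hence every event with
\begin{equation}
M_X^2+q_t^2<(1-x)K_0E_0
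\end{equation}
passes both (\ref{eq:veto}) and a veto on tracks with $p_t>E_0$, however the
remnant hadronizes. Restricting (\ref{eq:flux}) to this range gives a lower bound
on $S_R$. For $E_0=0.5$ GeV the range extends to a transverse mass of 23 GeV.

\section{Conclusions}

The gap survival factor due to minijet emission in single-dissociative dilepton
production has been calculated at NLO in the high-energy limit, with the veto
applied to each parton. The result, Eq.~(\ref{eq:main}), also contains the
leading logarithms of the threshold. It replaces the step function of
\cite{SLL,Linek,HKR} by a weight which can be used with the existing photon
fluxes, for any colourless central system.

In the quark channel the correction corresponds to a detector wider by roughly
0.1--0.3 units of rapidity for $q_t=10$--$50$ GeV. This is noticeably less than
the logarithms alone would give. The closed-form kernels can also serve to test
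the showers used for proton dissociation in event generators.

The cross section has not been integrated over the experimental cuts, so no new
averages are given in place of 0.8 and 0.5. Those averages receive contributions
from small $p_{t,pair}$, where a hadronization model is still needed to go beyond
the kinematic bound. A direct test would be a measurement with one tagged proton,
$p_{t,pair}$ above about 20 GeV, and a variable threshold on the central
transverse energy.

\end{document}
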